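\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{H}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\tX}{\bar X}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{Sharp rates for low-rank matrix completion on finite alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matrix completion on a finite alphabet asks for the distribution of every entry of a table of categorical data, given $n$ randomly located observations. We study the model with $p$ classes whose parameters are $m_1\times m_2$ matrices of rank at most $r$ with entries bounded by $\gamma$. We first show that the nuclear-norm penalized likelihood estimator attains the Kullback-Leibler rate $(p-1)r(m_1\vee m_2)/n$, with no logarithmic factor, for every sample size and under the usual sampling assumptions alone. We then remove these assumptions. For the multinomial logit link, $r\ge3$, $\gamma\ge1$ and $n\ge(p-1)r(m_1\vee m_2)$, the minimax risk over all sampling distributions is, up to universal constants,
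\[
\frac{(p-1)r(m_1\vee m_2)}{n}\,\log\Big(2+\min\Big\{\gamma,\ \frac{m_1\wedge m_2}{r},\ \frac{n}{r(m_1\vee m_2)}\Big\}\Big).
\]
It is attained by an aggregation procedure that knows neither $r$, nor $\gamma$, nor the sampling distribution.
\end{abstract}

\section{Introduction}

Ratings, votes and survey answers take finitely many values, and only a small part of the table that records them is ever seen. A standard model lets the law of each entry depend, through a link function, on the corresponding entries of a few low-rank matrices. The goal is to estimate these laws from a random sample of entries.

The binary case was introduced in \cite{DPVW} and extended to non-uniform sampling in \cite{CZ}, with rates of order $n^{-1/2}$. Lafond, Klopp, Moulines and Salmon \cite{LKMS} obtained a faster rate by penalizing the likelihood with the nuclear norm. In the notation introduced below, their Theorem~2 bounds the Kullback-Leibler error, for $p=2$ and $n\gtrsim m\log(d)/\nu$, by a multiple of
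\begin{equation}\label{eq:old}
\mu^2\nu\,\frac{L_\gamma^2}{K_\gamma}\,\frac{rM\log d}{n}
\end{equation}
plus a remainder term. Here $\mu$ and $\nu$ measure how far the sampling is from uniform, and $L_\gamma^2/K_\gamma$ is of order $e^\gamma$ for the logit link. The companion paper \cite{KLMS} covers larger alphabets when the link factorizes, and proves a lower bound of order $rM/n$; see also \cite{ACL}. Thus the upper and lower bounds differ in their dependence on $d$, on $(\mu,\nu)$ and on $\gamma$.

Later work has narrowed these gaps in related models. When the entries are revealed independently with nearly equal probabilities, the factor $\log d$ is removed in \cite{AK}. For sampling with replacement, which is the scheme considered here, Liu and Weng \cite{LW} remove it for real-valued observations. They need $n\gtrsim m\log^4d$ and sampling probabilities $O(1/(m\log^3d))$, they keep the factor $\mu^2$, and they ask for the minimax dependence on $\mu$ and on the entrywise bound. Arbitrary designs are allowed, for real-valued observations and at the price of a logarithm, in \cite{MA,LRZZ}. In logistic regression, mixtures are known to make the dependence on the size of the parameter logarithmic, with an additional $\log n$ \cite{Foster}.

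In this paper we close the three gaps. Theorem~\ref{th1} shows that the estimator of \cite{LKMS}, with a smaller penalty, satisfies \eqref{eq:old} without $\log d$ and without a remainder. It holds for every $n$ and every alphabet, and adds no condition on the sampling. Theorem~\ref{th2} gives a second estimator, which needs no sampling assumption at all. It replaces $\mu^2\nu$ by $\mu$, and $e^\gamma$ by $\log(2+\gamma)$. Theorem~\ref{th3} shows that neither of these can be improved. The second estimator is not computationally efficient.

Two ideas drive the proofs. First, the operator norm of the noise matrix can really be of order $\sqrt{\log d}$ times its natural scale, so we do not bound it. We show instead that the noise is close, in Euclidean distance, to a matrix of small norm, and the curvature of the likelihood absorbs the difference. Second, polynomial images have packing numbers that do not depend on the ambient dimension. After a suitable change of coordinates, the logit model is approximately such an image, of degree $O((2+\gamma)^2)$.

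\subsection*{Notation}
Let $m_1,m_2\ge2$, $\Omega=[m_1]\times[m_2]$, $m=m_1\wedge m_2$, $M=m_1\vee m_2$ and $d=m_1+m_2$. The Euclidean norm of a vector is $|\cdot|$. The nuclear, Frobenius and operator norms are $\|\cdot\|_{\sigma,1}$, $\|\cdot\|_{\sigma,2}$ and $\|\cdot\|_{\sigma,\infty}$. For a tuple of matrices $X=(X^j)_{j=1}^{p-1}$ we write $X_\omega=(X^j_\omega)_j$,
\[
\|X\|_{\sigma,1}=\sum_j\|X^j\|_{\sigma,1},\qquad \|X\|_{\sigma,2}^2=\sum_j\|X^j\|^2_{\sigma,2},\qquad \|X\|_\infty=\max_{j,\omega}|X^j_\omega|.
\]
For probability vectors on $[p]$, let $\kl(P,Q)=\sum_jP^j\log(P^j/Q^j)$ and $h(P,Q)=|\sqrt P-\sqrt Q|$. For families of such vectors indexed by $\Omega$, and a distribution $\Pi=(\pi_\omega)$ on $\Omega$, let
\[
\KL_\Pi(P,Q)=\sum_\omega\pi_\omega\kl(P_\omega,Q_\omega).
\]
We write $\KL$ when the weights are uniform. The letters $C,c$ denote positive universal constants that may change from line to line.

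\section{Main results}

Let $p\ge2$, and let $f=(f^j)_{j=1}^p$ map $\R^{p-1}$ to the probability vectors on $[p]$. We observe i.i.d.\ pairs $(\omega_i,Y_i)_{i=1}^n$ with $\omega_i\sim\Pi$ and $\PP(Y_i=j\mid\omega_i)=f^j(\tX_{\omega_i})$. The unknown parameter $\tX$ belongs to
\[
\F(r,\gamma)=\{X:\ \operatorname{rank}(X^j)\le r\text{ for all }j,\ \|X\|_\infty\le\gamma\},\qquad r\in[m].
\]
Throughout, we set
\[
k=(p-1)rM .
\]
The \emph{logit link} is $f^j(x)=e^{x_j}/\sum_{l=1}^pe^{x_l}$, with the convention $x_p=0$.

For a general link we assume that $f$ is positive on $[-\gamma,\gamma]^{p-1}$, and that there are $L_\gamma,K_\gamma>0$ such that, on this cube,
\begin{equation}\label{eq:link}
\max_j|\log f^j(x)-\log f^j(x')|\le L_\gamma|x-x'|,\qquad h^2(f(x),f(x'))\ge K_\gamma|x-x'|^2 .
\end{equation}
For $p=2$, the constants $L_\gamma,K_\gamma$ of \cite{LKMS} satisfy \eqref{eq:link}. The penalized estimator of that paper is
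\begin{equation}\label{eq:est}
\hat X\in\operatorname*{argmin}_{\|X\|_\infty\le\gamma}\ \Phi(X)+\lambda\|X\|_{\sigma,1},\qquad \Phi(X)=-\frac1n\sum_{i=1}^n\log f^{Y_i}(X_{\omega_i}).
\end{equation}
This is a convex program when each $f^j$ is log-concave. Its analysis uses the two sampling assumptions of \cite{LKMS}, in which $\mu,\nu\ge1$.

\begin{assumption}\label{H1}
Every $\omega\in\Omega$ satisfies $\pi_\omega\ge1/(\mu m_1m_2)$.
\end{assumption}
\begin{assumption}\label{H2}
Every row and every column has $\Pi$-probability at most $\nu/m$.
\end{assumption}

Under H\ref{H1} we have $\KL\le\mu\KL_\Pi$.

\begin{theorem}\label{th1}
Assume H\ref{H1}, H\ref{H2}, \eqref{eq:link} and $\tX\in\F(r,\gamma)$. Take $\lambda=56L_\gamma\sqrt{\nu/(mn)}$. For all $n\ge1$ and $t>0$, with probability at least $1-e^{-t}$,
\[
K_\gamma\frac{\|\hat X-\tX\|^2_{\sigma,2}}{m_1m_2}\le\KL(f(\tX),f(\hat X))\le\mu\KL_\Pi(f(\tX),f(\hat X))\le C\mu\,\frac{L_\gamma^2}{K_\gamma}\,\frac{\mu\nu k+t}{n}.
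\]
\end{theorem}

\begin{remark}
With $t=k$ this is \eqref{eq:old} without $\log d$, and the failure probability is $e^{-k}$ instead of $3/d$.

If $\Pi$ is known, H\ref{H2} and one factor $\mu$ can be dropped. Keep observation $i$ with probability $1/(\mu m_1m_2\pi_{\omega_i})$. The retained observations are uniformly sampled, and there are at least $n/(2\mu)$ of them except with probability $e^{-n/(8\mu)}$. Theorem~\ref{th1} then bounds $\KL$ by $C\mu(L_\gamma^2/K_\gamma)(k+t)/n$.
\end{remark}

The next result holds for every $\Pi$. The estimators, which are defined in Section~\ref{sec:agg}, return a family $\hat P=(\hat P_\omega)_{\omega\in\Omega}$ of probability vectors. Put
\[
\mathcal R=\frac kn\log\Big(2+\gamma\wedge\frac mr\wedge\frac n{rM}\Big).
\]

\begin{theorem}\label{th2}
Let $n\ge1$, let $\Pi$ be arbitrary, and let $\tX\in\F(r,\gamma)$.
\begin{enumerate}
\item[(i)] Under \eqref{eq:link}, an estimator that uses neither $\Pi$ nor $r$ satisfies
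\[
\E\KL_\Pi(f(\tX),\hat P)\le C\,\frac kn\,\log\frac{L_\gamma^2}{K_\gamma}.
\]
\item[(ii)] For the logit link and $\gamma\in(0,\infty]$, an estimator that uses none of $\Pi$, $r$, $\gamma$ satisfies
\[
\E\KL_\Pi(f(\tX),\hat P)\le C\,\mathcal R .
\]
\end{enumerate}
Under H\ref{H1}, the same bounds multiplied by $\mu$ hold for $\E\KL(f(\tX),\hat P)$.
\end{theorem}

In the lower bounds, the infimum is over all estimators, including those that know $\Pi$, $r$ and $\gamma$.

\begin{theorem}\label{th3}
Let $f$ be the logit link.
\begin{enumerate}
\item[(i)] For every $\mu\ge1$ there is a $\Pi$ satisfying H\ref{H1}, and H\ref{H2} with $\nu=2$, such that
\[
\inf_{\hat P}\sup_{\tX\in\F(r,\gamma)}\E\KL(f(\tX),\hat P)\ge c\min\{\gamma^2,1,\mu k/n\}.
\]
\item[(ii)] If $r\ge3$, $\gamma\ge1$ and $n\ge k$, there is a $\Pi$ such that
\[
\inf_{\hat P}\sup_{\tX\in\F(r,\gamma)}\E\KL_\Pi(f(\tX),\hat P)\ge c\,\mathcal R .
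\]
When $n\le m_1m_2/16$, one can take $\Pi$ uniform.
\end{enumerate}
\end{theorem}

\begin{corollary}
For the logit link, all $p\ge2$, $3\le r\le m$, $1\le\gamma\le\infty$ and $n\ge k$,
\[
c\,\mathcal R\le\inf_{\hat P}\ \sup_\Pi\ \sup_{\tX\in\F(r,\gamma)}\E\KL_\Pi(f(\tX),\hat P)\le C\,\mathcal R .
\]
\end{corollary}

\begin{remark}
Fix $\gamma$ and take any $r\ge1$. Theorems~\ref{th2}(ii) and~\ref{th3}(i) show that, for $n\ge\mu k$, the minimax rate for $\KL$ under H\ref{H1} is $\mu k/n$, whether or not H\ref{H2} is imposed with some $\nu\ge2$. In particular, the convex estimator \eqref{eq:est} is rate optimal at all these sample sizes when $p,\mu,\nu$ are bounded.
\end{remark}

\section{Construction of the aggregated estimator}\label{sec:agg}

We use a progressive mixture \cite{Catoni,YB}, localized by a tempered likelihood as in \cite{Catoni,Zhang}. Since $\Pi$ is unknown, the mixture runs over a net that depends on the observed entries and on the entry to be predicted.

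A \emph{design} is a sequence $w\in\Omega^{n+1}$. An \emph{array} is a sequence $Q=(Q_i)_{i\le n+1}$ of positive probability vectors. Given $w$, we identify $f(X)$ with the array $(f(X_{w_i}))_i$, and we set
\[
H^2(P,Q)=\sum_ih^2(P_i,Q_i),\qquad \KL_w(P,Q)=\sum_i\kl(P_i,Q_i).
\]
A finite set $G$ of arrays is a \emph{$\kappa$-net} of a class $\F$ for $w$ if
\begin{enumerate}
\item[(N1)] for every $X\in\F$, some $Q\in G$ satisfies $\KL_w(f(X),Q)\le\kappa$;
\item[(N2)] for every array $P$, we have $\sum_{Q\in G}\exp(-H^2(P,Q)/4)\le e^\kappa$.
\end{enumerate}

\begin{proposition}\label{prop:nets}
For every design, $\F(r,\gamma)$ has a $\kappa$-net with
\begin{enumerate}
\item[(a)] $\kappa=Ck\log(L_\gamma^2/K_\gamma)$, under \eqref{eq:link};
\item[(b)] $\kappa=Ck\log(2+\gamma)$, for the logit link and $\gamma<\infty$;
\item[(c)] $\kappa=Ck\log\big(2+\frac mr\wedge\frac n{rM}\big)$, for the logit link and $\gamma=\infty$.
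\end{enumerate}
\end{proposition}

Take a finite list of classes $\F_\tau$ that have $\kappa_\tau$-nets, and numbers $z_\tau$ with $\sum_\tau e^{-z_\tau}\le1$.
\begin{itemize}
\item For Theorem~\ref{th2}(i), take the classes $\F(r,\gamma)$, $r\in[m]$, with $z=r$.
\item For Theorem~\ref{th2}(ii), take the classes $\F(r,\gamma')$, $r\in[m]$, $\gamma'\in[n]$, with $z=r+2\log(1+\gamma')$, together with the classes $\F(r,\infty)$, with $z=r+1$.
\end{itemize}
For each $w$, fix these nets and let $G_w$ be their disjoint union. Give the weight $a(Q)=e^{-\kappa_\tau-z_\tau}$ to each member of the $\tau$-th net.

Now let $\omega\in\Omega$, $S\subset[n+1]$ and $i\notin S$. Insert $\omega$ at position $i$ in $(\omega_1,\dots,\omega_n)$. This gives a design $w$ with labels $y_l$ for $l\ne i$. Define
\[
\hat P^{S,i}_\omega=\frac{\sum_{Q\in G_w}a_{S,i}(Q)\,Q_i}{\sum_{Q\in G_w}a_{S,i}(Q)},\qquad a_{S,i}(Q)=a(Q)\prod_{l\in S}(Q_l^{y_l})^{1/2}\prod_{l\notin S,\ l<i}Q_l^{y_l}.
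\]
The estimator $\hat P_\omega$ is the average of $\hat P_\omega^{S,i}$ over the $(n+1)2^n$ pairs $(S,i)$.

\section{Conclusion and future work}

We have shown that the nuclear-norm estimator needs no logarithmic factor, and we have determined the distribution-free minimax risk of the logit model in all its parameters for $r\ge3$. Two questions remain open. We do not know whether the rate $\mu k/n$ can be reached in polynomial time when $\Pi$ is unknown; in that case our efficient bound is $\mu^2\nu k/n$. We also do not know the sharp dependence on $\gamma$ for $r\in\{1,2\}$, where our bounds differ by at most the logarithm in $\mathcal R$.

\begin{thebibliography}{99}\small
\bibitem{AS} E. Akbas and S. Sra. A proof of the matrix Spencer conjecture. arXiv:2608.28816, 2026.
\bibitem{AK} M. Z. Alaya and O. Klopp. Collective matrix completion. \emph{J. Mach. Learn. Res.}, 20, 2019.
\bibitem{ACL} P. Alquier, V. Cottet and G. Lecu\'e. Estimation bounds and sharp oracle inequalities of regularized procedures with Lipschitz loss functions. \emph{Ann. Statist.}, 47, 2019.
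\bibitem{CZ} T. T. Cai and W.-X. Zhou. A max-norm constrained minimization approach to 1-bit matrix completion. \emph{J. Mach. Learn. Res.}, 14, 2013.
\bibitem{Catoni} O. Catoni. \emph{Statistical Learning Theory and Stochastic Optimization}. Springer, 2004.
\bibitem{CS} K. L. Clarkson and P. W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.}, 4, 1989.
\bibitem{DPVW} M. A. Davenport, Y. Plan, E. van den Berg and M. Wootters. 1-bit matrix completion. \emph{Inf. Inference}, 3, 2014.
\bibitem{Dudley} R. M. Dudley. Central limit theorems for empirical measures. \emph{Ann. Probab.}, 6, 1978.
\bibitem{Foster} D. J. Foster, S. Kale, H. Luo, M. Mohri and K. Sridharan. Logistic regression: the importance of being improper. \emph{COLT}, 2018.
\bibitem{KLMS} O. Klopp, J. Lafond, \'E. Moulines and J. Salmon. Adaptive multinomial matrix completion. \emph{Electron. J. Stat.}, 9, 2015.
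\bibitem{Krivine} J.-L. Krivine. Constantes de Grothendieck et fonctions de type positif sur les sph\`eres. \emph{Adv. Math.}, 31, 1979.
\bibitem{LKMS} J. Lafond, O. Klopp, \'E. Moulines and J. Salmon. Probabilistic low-rank matrix completion on finite alphabets. \emph{NIPS}, 2014. arXiv:1412.2632.
\bibitem{LRZZ} M. Law, Y. Ritov, R. Zhang and Z. Zhu. Rank-constrained least-squares: prediction and inference. arXiv:2111.14287.
\bibitem{LRS} T. Liang, A. Rakhlin and K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. \emph{COLT}, 2015.
\bibitem{LW} D. Liu and H. Weng. Sharp bounds for multiple models in matrix completion. arXiv:2411.13199.
\bibitem{MA} T. T. Mai and P. Alquier. A Bayesian approach for noisy matrix completion: optimal rate under general sampling distribution. \emph{Electron. J. Stat.}, 9, 2015.
\bibitem{Maurey} B. Maurey. Some deviation inequalities. \emph{Geom. Funct. Anal.}, 1, 1991.
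\bibitem{Prekopa} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34, 1973.
\bibitem{Vitale} R. A. Vitale. Some comparisons for Gaussian processes. \emph{Proc. Amer. Math. Soc.}, 128, 2000.
\bibitem{Warren} H. E. Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.}, 133, 1968.
\bibitem{YB} Y. Yang and A. Barron. Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.}, 27, 1999.
\bibitem{Zhang} T. Zhang. From $\varepsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation. \emph{Ann. Statist.}, 34, 2006.
\bibitem{ZK} Y. Zhang and J. Kileel. Covering number of real algebraic varieties and beyond: improved bounds and applications. arXiv:2311.05116.
\end{thebibliography}

\section{Appendix}
We write $L=L_\gamma$, $K=K_\gamma$ and $\Lambda(s,t)=s\log(s/t)-s+t$. Thus $\kl(P,Q)=\sum_j\Lambda(P^j,Q^j)$.

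\subsection{Proof of Theorem \ref{th1}}

The first two inequalities follow from Lemma~\ref{lem:dist}(ii) and H\ref{H1}. That lemma also gives $\KL_\Pi\le L^2/K$, which settles the case $\nu n<m$. Assume $\nu n\ge m$, and put $\Delta=\hat X-\tX$ and $\mathcal D=\KL_\Pi(f(\tX),f(\hat X))$.

Let $\Delta_\perp^j$ be $\Delta^j$ projected on both sides onto the orthogonal complements of the singular spaces of $\tX^j$. Then $\|\tX^j+\Delta^j_\perp\|_{\sigma,1}=\|\tX^j\|_{\sigma,1}+\|\Delta_\perp^j\|_{\sigma,1}$. Moreover, $\Delta^j-\Delta^j_\perp$ has rank at most $2r$ and Frobenius norm at most $\|\Delta^j\|_{\sigma,2}$. The optimality of $\hat X$ therefore gives
\[
\Phi(\hat X)-\Phi(\tX)\le\lambda\big(2\|\Delta-\Delta_\perp\|_{\sigma,1}-\|\Delta\|_{\sigma,1}\big)\le2\lambda\sqrt{2(p-1)r}\,\|\Delta\|_{\sigma,2}-\lambda\|\Delta\|_{\sigma,1}.
\]
We also have $K\sum_\omega\pi_\omega|\Delta_\omega|^2\le\mathcal D$, and so $\|\Delta\|_{\sigma,2}^2\le\mu m_1m_2\mathcal D/K$. With $Z$ as in Lemma~\ref{lem:dev}, we obtain
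\[
\mathcal D\le Z+\mathcal D/2+\sqrt{b\mathcal D},\qquad b=8\lambda^2(p-1)r\mu m_1m_2/K= C\frac{L^2}K\frac{\mu\nu k}n .
\]
Hence $\mathcal D\le4Z+4b$. By Lemma~\ref{lem:dev} and Markov's inequality, $Z\le64L^2(8pd+t)/(Kn)$ with probability at least $1-e^{-t}$. Since $pd\le4k$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{th2}}

Suppose that $\tX\in\F_\tau$. We show that
\begin{equation}\label{eq:mix}
\E\KL_\Pi(f(\tX),\hat P)\le\frac{2(2\kappa_\tau+z_\tau)}{n+1}.
\end{equation}
Let $(w_l,y_l)_{l\le n+1}$ be i.i.d.\ observations, let $P$ be the array $f(\tX)$, and let $S$ be an independent uniform subset of $[n+1]$. Inserting a fresh observation at any position in the sample produces a sequence with this law. By convexity, the left side of \eqref{eq:mix} is at most
\[
\frac2{n+1}\,\E\sum_{i\notin S}\log\frac{P_i^{y_i}}{(\hat P^{S,i}_{w_i})^{y_i}} .
\]
Write $\varrho_l(Q)=Q_l^{y_l}/P_l^{y_l}$. The set $G_w$ does not depend on $i$, so the sum telescopes to
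\[
\log\sum_Qa(Q)\prod_{l\in S}\varrho_l(Q)^{1/2}\ -\ \log\sum_Qa(Q)\prod_{l\in S}\varrho_l(Q)^{1/2}\prod_{l\notin S}\varrho_l(Q).
\]
Condition on $w$. Averaging over $S$ and the labels,
\[
\E\prod_{l\in S}\varrho_l(Q)^{1/2}=\prod_l\big(1-h^2(P_l,Q_l)/4\big)\le e^{-H^2(P,Q)/4}.
\]
By Jensen's inequality and (N2), the first logarithm has expectation at most $\log\sum_{\tau'} e^{-z_{\tau'}}\le0$. In the second logarithm, keep only the array $Q$ given by (N1). Its contribution has expectation at most $\log(1/a(Q))+\KL_w(P,Q)\le2\kappa_\tau+z_\tau$. This proves \eqref{eq:mix}.

Part (i) now follows from Proposition~\ref{prop:nets}(a), since $L^2/K\ge4$ by Lemma~\ref{lem:dist}(ii). For part (ii), apply \eqref{eq:mix} to $\F(r,\infty)$ and, if $\gamma\le n$, also to $\F(r,\lceil\gamma\rceil)$. \qed

\begin{proof}[Proof of Proposition \ref{prop:nets}]
Let $A\ge2$. Suppose that, for every $t\ge1$, each $H$-ball of radius $t\sqrt k$ contains at most $(At)^{Ck}$ members of $G$. Then the sum in (N2) is at most
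\[
\sum_{t=1}^\infty(At)^{Ck}e^{-(t-1)^2k/4}\le A^{Ck}\Big(\sum_{t=1}^\infty t^Ce^{-(t-1)^2/4}\Big)^k\le A^{C'k}.
\]
It thus suffices to verify (N1) and such a count. After doubling the radius, we may center the ball at a member of $G$. Note that the factorizations $X^j=U^j(V^j)^\top$ express all the entries of $X$ as quadratic polynomials in at most $2k$ variables.

(a) Let $A=L/\sqrt K$ and $\rho^2=k/A$. Let $G$ be a maximal set of arrays $f(X)$, $X\in\F(r,\gamma)$, with pairwise distances $H>\rho$. By Lemma~\ref{lem:dist}(ii), (N1) holds with $3k$. By the same lemma, the corresponding vectors $(X_{w_i})_i$ are $2\rho/L$-separated. Those that arise from an $H$-ball of radius $2t\sqrt k$ about a member of $G$ lie in a Euclidean ball of radius $2t\sqrt{k/K}$. Lemma~\ref{lem:poly} bounds their number by $(320A^{3/2}t)^{4k}$.

(b) Define $G$ in the same way, with $\rho^2=k/(2+\gamma)$. All likelihood ratios are at most $e^{4\gamma}$, so Lemma~\ref{lem:dist}(i) gives (N1) with $4k$. Lemma~\ref{lem:logit} gives the count.

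(c) We use the notation of Lemma~\ref{lem:sup}. Since $s\le(n+1)\wedge m_1m_2$, we have $A\le2+4(\frac mr\wedge\frac n{rM})$. Take a maximal set of vectors $u(X')$ with pairwise sup-norm distances greater than $\eta$. For each of them, add $\eta$ to every coordinate to obtain a vector $v$, and put $Q_i^j=v_{w_i,j}^2/|v_{w_i}|^2$. These arrays form $G$.

If $u=u(X)$ is within $\eta$ of $u(X')$ in sup-norm, then $u\le v\le u+2\eta$ coordinatewise. Using $\log x\le x-1$ for the normalizing factors, and then Lemma~\ref{lem:dist}(i), we get
\[
\KL_w(f(X),Q)\le\sum_{\omega,j}\Lambda(u_{\omega j}^2,v_{\omega j}^2)\le2|u-v|^2\le8sp\eta^2\le8k .
\]
This is (N1). Taking $X=X'$ gives $H^2(f(X'),Q)\le2k$. The members of $G$ in an $H$-ball of radius $t\sqrt k$ therefore come from vectors $u(X')$ within $5t\sqrt k$ of one another. Lemma~\ref{lem:sup} gives the count.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}

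By transposition we may assume $m_1=M$. In both parts we bound a Bayes risk from below.

\textbf{Part (i).} Let $\Pi$ be the mixture, with weights $1/\mu$ and $1-1/\mu$, of the uniform distributions on $\Omega$ and on the last $\lceil M/2\rceil$ rows. It satisfies H\ref{H1}, and H\ref{H2} with $\nu=2$. In each of the first $\lfloor M/2\rfloor$ rows, form $r$ cells of $\lfloor m/r\rfloor$ entries, using the same groups of columns in every row. Let $\delta^2=\min\{\gamma^2,1,\mu k/(3n)\}$. Independently for each cell and each $j<p$, let $\tX^j$ equal $0$ or $\delta$ on the cell, with equal probabilities. Set it to $0$ outside the cells. Then $\tX\in\F(r,\gamma)$.

On $[0,1]^{p-1}$ we have $1/(ep)\le f^j\le e/p$, $\partial_jf^j=f^j(1-f^j)$ and $1-f^j\ge1/(1+e)$. Switching the value for one cell and one class $j$ therefore moves $\sqrt{f^j}$ on that cell by at least $c\delta/\sqrt p$. The divergence between the two laws of the sample is at most
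\[
\frac n{\mu rM}\cdot\frac{e\delta^2}{2p}\le\frac12 ,
\]
so their total variation distance is at most $1/2$. The two-point bound gives $\E(\sqrt{f^j(\tX_\omega)}-(\hat P_\omega^j)^{1/2})^2\ge c\delta^2/p$ for each $\omega$ in a cell. The cells cover at least a sixth of $\Omega$. Summing over $j<p$ and using $\kl\ge h^2$ proves (i).

\textbf{Part (ii).} Let $N=\lfloor\gamma^{1/3}\wedge\frac mr\wedge\frac n{rM}\rfloor$. If $N$ is below a large universal constant $N_0$, then $\mathcal R\le Ck/n$, and part (i) with $\mu=1$ applies. Assume $N\ge N_0$, and put
\[
r_0=\lfloor r/3\rfloor,\qquad p_0=\lfloor p/2\rfloor,\qquad B=1+(p-1-p_0)/N .
\]
Then $p_0/N\le B$ and $Mr_0NB\le n$.

Choose disjoint groups of columns of equal size, indexed by $(b,l)\in[r_0]\times[N]$. The cell $(a,b,l)$ is the intersection of row $a$ with group $(b,l)$. We arrange that $\Pi$ is constant on the union of the cells, and that each cell has mass $\pi_*\in[B/(32n),B/(16n)]$. If $n\le m_1m_2/16$, take $\Pi$ uniform and groups of $\lfloor Bm_1m_2/(16n)\rfloor$ columns; they fit because $Mr_0N\pi_*<1$. Otherwise take single columns, and put the remaining mass on an unused column.

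Draw independent uniform variables $\sigma_{abj}\in[N]$. On the cell $(a,b,l)$, set
\[
\tX^j=-2(l-\sigma_{abj})^2\log N\quad(j\le p_0),\qquad \tX^j=-\log N\quad(p_0<j<p).
\]
Set $\tX=0$ elsewhere. Expanding the square shows that all ranks are at most $3r_0$, and $\|\tX\|_\infty\le N^3\le\gamma$. On every cell, the classes $j>p_0$ contribute exactly $B$ to the denominator of $f$.

Fix $a$, $b$ and $j\le p_0$, and write $\sigma=\sigma_{abj}$. Let $f_l$ be the probability of class $j$ on the cell $(a,b,l)$, and let $g_l$ be the average of $\hat P^j$ on that cell. Then $f_l\le1/(BN^2)$ for $l\ne\sigma$, and $\sum_lf_l\le2/B$. Also $\E(1/f_\sigma)\le B+1+2p_0/N\le4B$. Hence $f_\sigma\ge\theta:=1/(16B)$ with probability at least $3/4$.

Let $T=\{l:g_l\ge\theta/\sqrt N\}$ and $\mathcal E=\{\sigma\in T,\ |T|\le N/8\}$. Consider the modified model in which $\tX^j=-\infty$ on the cells $(a,b,\cdot)$. In that model the sample is independent of $\sigma$, so $\mathcal E$ has probability at most $1/8$. The modification changes the law of the sample by at most $n\pi_*\sum_lf_l\le1/8$ in total variation. Thus $\PP(\mathcal E)\le1/4$ in the true model.

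With probability at least $1/2$, therefore, $f_\sigma\ge\theta$ and $\mathcal E$ fails. Then one of two cases occurs.
\begin{itemize}
\item If $\sigma\notin T$, then $\Lambda(f_\sigma,g_\sigma)\ge\theta(\frac12\log N-1)$.
\item If $|T|>N/8$, then $\sum_{l\in T\setminus\{\sigma\}}(\sqrt{f_l}-\sqrt{g_l})^2\ge(N/8-1)\theta/(4\sqrt N)$.
\end{itemize}
In both cases $\sum_l\Lambda(f_l,g_l)\ge c\theta\log N$, by Lemma~\ref{lem:dist}(i). Since $\Lambda$ is nonnegative and convex in its second argument, summing over $(a,b,j)$ gives
\[
\E\KL_\Pi(f(\tX),\hat P)\ge c\,Mr_0p_0\,\pi_*\theta\log N\ge c\,\frac kn\log N\ge c\,\mathcal R. \tag*{\qed}
\]

\subsection{Distance Comparison}

The following facts are standard.

\begin{lemma}\label{lem:dist}
(i) For $s,t>0$, we have $(\sqrt s-\sqrt t)^2\le\Lambda(s,t)\le(2+\log_+(s/t))(\sqrt s-\sqrt t)^2$.

(ii) Assume \eqref{eq:link}. For $x,x'\in[-\gamma,\gamma]^{p-1}$, let $h$ and $\kl$ be evaluated at $(f(x),f(x'))$. Then
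\[
K|x-x'|^2\le h^2\le\kl\le L|x-x'|\le\frac{L^2}K,\qquad h\le\frac L2|x-x'|,\qquad \kl\le\frac{3L}{\sqrt K}h^2 .
\]
In particular $L/\sqrt K\ge2$.

(iii) Nonzero vectors satisfy $\big|\,y/|y|-y'/|y'|\,\big|\le2|y-y'|/|y|$.
\end{lemma}

\begin{proof}
For (i), put $x=\sqrt{s/t}$, so that $\Lambda/t=2x^2\log x-x^2+1$. The lower bound follows from $\log x\ge1-1/x$. The upper bound follows from $\log x\le2(x-1)/(x+1)$ when $x\le1$, and from $\log x\le(x-1/x)/2$ when $x\ge1$.

In (ii), the first three inequalities follow from \eqref{eq:link} and (i). Together they give $|x-x'|\le L/K$. The bound on $h$ follows from $|\sqrt s-\sqrt t|\le\frac14(\sqrt s+\sqrt t)|\log(s/t)|$. The last bound follows from (i), because the log-likelihood ratios are at most $Lh/\sqrt K\le\sqrt2L/\sqrt K$.

Part (iii) is the triangle inequality.
\end{proof}

\subsection{Likelihood Deviation}

We use two results on Gaussian vectors.
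\begin{enumerate}
\item[(G1)] If two Gaussian processes $U,V$ have the same means and $\E(U_x-U_y)^2\le\E(V_x-V_y)^2$ for all $x,y$, then $\E\sup U\le\E\sup V$ (Sudakov-Fernique; see \cite{Vitale}).
\item[(G2)] A standard Gaussian vector $g$ and a closed set $\mathcal A$ satisfy $\E\exp(\dist^2(g,\mathcal A)/4)\le1/\PP(g\in\mathcal A)$ \cite{Maurey}.
\end{enumerate}
The symmetrization with a negative quadratic term in the next proof follows \cite{LRS}.

\begin{lemma}\label{lem:dev}
Assume H\ref{H2}, \eqref{eq:link} and $\nu n\ge m$, and take $\lambda$ as in Theorem~\ref{th1}. With $\Delta=X-\tX$, define
\[
Z=\sup_{\|X\|_\infty\le\gamma}\Big\{\KL_\Pi(f(\tX),f(X))-\Phi(X)+\Phi(\tX)-\frac K2\sum_\omega\pi_\omega|\Delta_\omega|^2-\lambda\|\Delta\|_{\sigma,1}\Big\}.
\]
Then $\E\exp(snZ)\le e^{8pd}$ for $s=K/(64L^2)$.
\end{lemma}

\begin{proof}
\textbf{Symmetrization.} Put $q_i=|\Delta_{\omega_i}|^2$ and $\psi_i=\log\big(f^{Y_i}(\tX_{\omega_i})/f^{Y_i}(X_{\omega_i})\big)-Kq_i/4$. Then
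\[
nZ=\sup_X\Big\{\sum_i(\E\psi_i-\psi_i)-\frac K4\sum_i(\E q_i+q_i)-n\lambda\|\Delta\|_{\sigma,1}\Big\}.
\]
As a function of $X_{\omega_i}$, $\psi_i$ vanishes at $\tX_{\omega_i}$. It is $3L/2$-Lipschitz, because $K|\Delta_\omega|\le L$ by Lemma~\ref{lem:dist}(ii). Hence $\tilde\psi_i=\sqrt{\pi/2}\,\psi_i$ is $2L$-Lipschitz. For a standard Gaussian vector $g\in\R^n$ independent of the sample, define
\[
Z_\beta(g)=\sup_X\Big\{\sum_ig_i\tilde\psi_i-\beta K\sum_iq_i-\frac{n\lambda}2\|\Delta\|_{\sigma,1}\Big\}\ge0 .
\]
In $\E e^{snZ}$, replace the inner expectations by an independent copy of the sample, using Jensen's inequality. The quadratic term is symmetric in the two samples, so we may attach random signs to the differences $\psi_i'-\psi_i$. By Jensen's inequality again, we may replace these signs by $\sqrt{\pi/2}\,g_i$. Splitting the supremum between the two samples and applying Cauchy-Schwarz gives
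\begin{equation}\label{eq:sym}
\E e^{snZ}\le\E e^{2sZ_{1/4}}.
\end{equation}

\textbf{Trimming.} Let $D=\lceil2\nu n/m\rceil\le3\nu n/m$. Let $I$ be the set of observations that are among the first $D$ in their row and among the first $D$ in their column. If $N_a$ is the number of observations in row $a$, then H\ref{H2} gives
\[
\E\exp\sum_a(N_a-D)_+\le\sum_{S\subset[m_1]}\E\exp\sum_{a\in S}(N_a-D)\le\sum_Se^{|S|((e-1)\nu n/m-D)}\le2^{m_1}.
\]
The same argument applies to columns. By Cauchy-Schwarz,
\begin{equation}\label{eq:trim}
\E e^{(n-|I|)/2}\le2^{d/2}.
\end{equation}

\textbf{Conditional mean.} Condition on the sample. An index $i\notin I$ contributes at most $8L^2g_i^2/K$ to $Z_{1/8}$. For the indices in $I$, (G1) allows us to replace $g_i\tilde\psi_i$ by $2L\sum_jg_{ij}\Delta^j_{\omega_i}$, with independent standard Gaussian $g_{ij}$. After we drop the constraint on $X$, the supremum splits into $p-1$ copies of
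\[
V=\sup_{W\in\R^{m_1\times m_2}}\Big\{2L\sum_{i\in I}g_iW_{\omega_i}-\frac K8\sum_{i\in I}W_{\omega_i}^2-\frac{n\lambda}2\|W\|_{\sigma,1}\Big\}.
\]
Let $E_i$ be the indicator matrix of $\omega_i$, and let $\mathcal K=\{g\in\R^I:\|\sum_{i\in I}g_iE_i\|_{\sigma,\infty}\le8\sqrt D\}$. The matrix $\sum_{i\in I}g_iE_i$ has independent entries, and their variances sum to at most $D$ in each row and column. Lemma~\ref{lem:ball} gives $\PP(g\in\mathcal K)\ge e^{-4d}$. By (G2), $\E\dist^2(g,\mathcal K)\le16d$.

Write $g$ as its projection on $\mathcal K$ plus a remainder. Since $16L\sqrt D\le n\lambda/2$, the nuclear-norm term absorbs the projection. The quadratic term absorbs the remainder at the cost $8(L^2/K)\dist^2(g,\mathcal K)$. Altogether,
\[
\E_gZ_{1/8}\le\frac{8L^2}K\big(n-|I|+16(p-1)d\big).
\]

\textbf{Concentration.} The set $\mathcal A=\{g:Z_{1/8}(g)\le2\E_gZ_{1/8}\}$ has Gaussian measure at least $1/2$. Since $\sum_i\tilde\psi_i^2\le4L^2\sum_iq_i$, we have $Z_{1/4}(g)\le2\E_gZ_{1/8}+8(L^2/K)\dist^2(g,\mathcal A)$. Thus
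\[
2sZ_{1/4}\le\frac{n-|I|}2+8(p-1)d+\frac{\dist^2(g,\mathcal A)}4 .
\]
By (G2), \eqref{eq:sym} and \eqref{eq:trim}, $\E e^{snZ}\le2^{1+d/2}e^{8(p-1)d}\le e^{8pd}$.
\end{proof}

\subsection{Deviation of Matrices}

Small-ball estimates for general Gaussian matrix series are central to the recent proof of the matrix Spencer conjecture by Akbas and Sra \cite{AS}. We need only independent entries. We claim no priority for this case, and we include a short direct proof.

\begin{lemma}\label{lem:ball}
Let $G$ be an $m_1\times m_2$ matrix with independent centered Gaussian entries. Suppose that their variances $v_{ab}$ sum to at most $1$ in each row and each column. Then $\PP(\|G\|_{\sigma,\infty}\le8)\ge e^{-4d}$.
\end{lemma}

\begin{proof}
Let $\mathcal G=\left(\begin{smallmatrix}0&G\\G^\top&0\end{smallmatrix}\right)$, whose largest eigenvalue is $\|G\|_{\sigma,\infty}$. Define
\[
\mathcal Y=\{y\in\R_+^d:\ \PP(\mathcal G\preceq\diag y)\ge e^{-4d}\}.
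\]
This set is convex, because Gaussian measures are log-concave \cite{Prekopa}. We claim that, for every positive probability vector $w\in\R^d$, some $y\in\mathcal Y$ satisfies $\langle w,y\rangle\le7$.

Index the coordinates of $w$ by the rows $a$ and the columns $b$. Semidefinite duality and Grothendieck's inequality, whose constant is less than $1.8$ \cite{Krivine}, give
\[
\min_{\diag y\succeq\mathcal G}\langle w,y\rangle=\max_{V\succeq0,\ V_{ii}=w_i}\langle\mathcal G,V\rangle\le3.6\max_{\varepsilon\in\{\pm1\}^d}\sum_{a,b}\sqrt{w_aw_b}\,G_{ab}\,\varepsilon_a\varepsilon_b .
\]
Put $\varsigma_a^2=w_a\sum_bv_{ab}w_b$ and $\varsigma_b^2=w_b\sum_av_{ab}w_a$. A product $\varepsilon_a\varepsilon_b$ changes only if one of its factors does. So (G1) compares the last process with $\sum_a\varsigma_ag_a\varepsilon_a+\sum_b\varsigma_bg_b\varepsilon_b$. By Cauchy-Schwarz, each of $\sum_a\varsigma_a$ and $\sum_b\varsigma_b$ is at most $(\sum_aw_a\sum_bw_b)^{1/2}\le1/2$. The expected minimum is therefore at most $3.6\sqrt{2/\pi}<3$.

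Hence, with probability at least $1/2$, some $y\ge0$ satisfies $\mathcal G\preceq\diag y$ and $\langle w,y\rangle\le6$. Round each $y_i$ up to a multiple of $1/(dw_i)$. The rounded vector satisfies $\langle w,y\rangle\le7$, and it takes at most $\binom{8d}d\le(8e)^d$ values. One of these values dominates $\mathcal G$ with probability at least $\frac12(8e)^{-d}\ge e^{-4d}$. This proves the claim.

Suppose that $\mathcal Y$ did not meet $\{y:\max_iy_i<8\}$. By separation, some probability vector $w$ would satisfy $\langle w,y\rangle\ge8$ on $\mathcal Y$. Applying the claim to $0.9w+0.1(1/d,\dots,1/d)$ gives $y\in\mathcal Y$ with $\langle w,y\rangle\le7/0.9<8$, a contradiction. So $\mathcal Y$ contains a vector with all coordinates below $8$.
\end{proof}

\subsection{Packing Numbers}

Warren's theorem \cite{Warren} states that $T\ge v$ real polynomials of degree at most $D$ in $v$ variables take at most $(4eDT/v)^v$ sign patterns in $\{\pm1\}^T$. By subtracting a small constant from each polynomial, we see that any $T$ tests of the form ``polynomial $>0$'' have at most $(4eD(1+T/v))^v$ joint outcomes.

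The next lemma applies Dudley's random-test argument \cite{Dudley} to random hyperplanes. Unlike the covering bound of \cite{ZK}, it involves no logarithm of the ambient dimension.

\begin{lemma}\label{lem:poly}
Let $\Psi$ be a polynomial map of degree at most $D$ from $\R^v$ to a Euclidean space, and let $t\ge1$. A $\rho$-separated subset of $\Psi(\R^v)$ that lies in a ball of radius $t\rho$ has at most $(160Dt)^{2v}$ points.
\end{lemma}

\begin{proof}
We may assume that $\rho=1$ and that the ball is centered at $0$. Let the set have $N$ points, and lift each point $x$ to $(x,t)$. The lifted points have norm at most $\sqrt2t$, and the line through any two of them is at distance at least $t$ from the origin. Computing the area of the resulting triangle shows that the angle between them is at least $1/(2t)$. A random Gaussian hyperplane through the origin thus separates them with probability at least $1/(2\pi t)$.

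By the union bound, some $T=v+\lceil4\pi t\log N\rceil$ hyperplanes separate all pairs. Warren's theorem shows that $\xi=N^{1/v}$ satisfies $\xi\le4eD(2+4\pi t\log\xi)\le160Dt\sqrt\xi$.
\end{proof}

\begin{lemma}\label{lem:logit}
Let $f$ be the logit link, $\Gamma=2+\gamma$ and $t\ge1$, and fix a design. Let $\mathcal P\subset\F(r,\gamma)$ be a set whose arrays $f(X)$ have pairwise distances $H>\rho$, and lie within $t\rho$ of $f(X^\circ)$ for some $X^\circ\in\F(r,\gamma)$. Then $|\mathcal P|\le(\Gamma t)^{Ck}$.
\end{lemma}

\begin{proof}
The main obstacle is the denominator of $f$, which couples all the classes. We approximate it by means of a random subset of classes, in the spirit of \cite{CS}. Each function of $x$ defined below is applied at every position $i$ of the design, with $x=X_{w_i}$, $x^\circ=X^\circ_{w_i}$ and $q=f(x^\circ)$. The Euclidean norm over all positions and coordinates is $\|\cdot\|$. We will use that $e^{-2\gamma}/p\le f^j\le e^{2\gamma}/p$.

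\textbf{Step 1: new coordinates.} Let $J\subset[p]$ have size $\ell=\lceil p/\Gamma\rceil$. For $P=f(x)$, write $P(J)=\sum_{l\in J}P^l$ and define
\[
W=e^{-\kl(q,P)}+P(J),\qquad y_j=\sqrt{P^j/W},\qquad \phi_j(x)=\log(1+y_j).
\]
Then $\sqrt P=y/|y|$ and $|y|^2=1/W\ge1/2$. If $|\phi(x)-\phi(x')|\le1$, then $|y-y'|\le2(1+|y|)|\phi(x)-\phi(x')|$. Using Lemma~\ref{lem:dist}(iii) in this case, and $h\le\sqrt2$ otherwise, we get
\begin{equation}\label{eq:low}
h(f(x),f(x'))\le10\,|\phi(x)-\phi(x')| .
\end{equation}
Now choose $J$ uniformly at random, and write $h=h(P,q)$. We claim that
\begin{equation}\label{eq:up}
\E_J|\phi(x)-\phi(x^\circ)|^2\le C\Gamma^4h^2 .
\end{equation}
By Lemma~\ref{lem:dist}(i), $\kl(q,P)\le4\Gamma h^2$.

Suppose first that $\kl(q,P)\le1$. Then $W\ge1/e$, $W^\circ\ge1$ and $|W-W^\circ|\le\kl(q,P)+h\le C\Gamma h$. Hence $|\phi(x)-\phi(x^\circ)|\le|y-y^\circ|\le C\Gamma h$.

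Otherwise $h^2\ge1/(4\Gamma)$. We have $|\phi(x^\circ)|\le1$. Also, $y_j^2\le P^j/P(J)\le e^{2\gamma}$ gives $\phi_j(x)^2\le\Gamma^2\min\{1,P^j/P(J)\}$. Counting subsets of size $\ell+1$, we find
\[
\E_J\sum_j\min\Big\{1,\frac{P^j}{P(J)}\Big\}\le1+2\,\E_J\sum_{j\notin J}\frac{P^j}{P(J\cup\{j\})}=1+2\,\frac{p-\ell}{\ell+1}\le1+2\Gamma .
\]
This proves \eqref{eq:up}. By Markov's inequality and averaging over $\mathcal P$, we can fix $J$ so that at least half of the elements of $\mathcal P$ satisfy
\begin{equation}\label{eq:rad}
\|\phi(X)-\phi(X^\circ)\|\le C\Gamma^2t\rho .
\end{equation}
We discard the others.

\textbf{Step 2: isolating the nonlinearity.} Define
\[
\alpha_j=x_j-\sum_lq^lx_l+\sum_lq^l\log q^l,\qquad \xi_j=x_j-\frac1\ell\sum_{l\in J}x_l,\qquad \chi=\log\sum_{l\in J}e^{\xi_l}.
\]
The maps $\alpha$ and $\xi$ are affine in $x$. Since $\alpha_j=\log P^j+\kl(q,P)$ and $\xi_j-\chi=\log(P^j/P(J))$, we have
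\[
\phi_j=F(\alpha_j,\xi_j-\chi),\qquad F(\alpha,\beta)=\log\big(1+(e^{-\alpha}+e^{-\beta})^{-1/2}\big).
\]
Let primes denote values at a second point $x'$ of the cube. The vector $\delta=\log f(x)-\log f(x')$ satisfies $|\delta|\le2e^\gamma\sqrt p\,h(f(x),f(x'))$. Moreover,
\[
\alpha_j-\alpha_j'=\delta_j-\langle q,\delta\rangle,\qquad \xi_j-\xi_j'=\delta_j-\frac1\ell\sum_{l\in J}\delta_l,\qquad |q|\le\frac{e^\gamma}{\sqrt p}.
\]
The gradient of $\chi$ with respect to $\xi_J=(\xi_l)_{l\in J}$ has norm at most $e^\gamma/\sqrt\ell$. Consequently,
\begin{equation}\label{eq:lip}
|\alpha-\alpha'|+|\xi-\xi'|\le e^{C\Gamma}\sqrt p\;h(f(x),f(x')),\qquad |\chi-\chi'|\le e^{C\Gamma}|\xi_J-\xi'_J|/\sqrt p .
\end{equation}
All the numbers $\alpha_j$ and $\xi_j-\chi'$ belong to the interval $\mathcal I=-\log p+[-6\Gamma,6\Gamma]$.

\textbf{Step 3: polynomial approximation.} Suppose that $\alpha,\beta\in\mathbb C$ are within distance $1$ of $\mathcal I$. Then $\operatorname{Re}(e^{-\alpha}+e^{-\beta})\ge pe^{-6\Gamma-1}$. So $F$ is holomorphic on this region, and $|F|\le e^{4\Gamma}/\sqrt p$ there. By Cauchy's estimates, $|\nabla F|\le2e^{4\Gamma}/\sqrt p$ on $\mathcal I^2$.

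The region contains the product of two Bernstein ellipses for $\mathcal I$ with parameter $R=1+1/(6\Gamma)$. The Chebyshev coefficient of $F$ of index $(a,b)$ is therefore at most $4e^{4\Gamma}p^{-1/2}R^{-a-b}$ in modulus. The Chebyshev polynomials satisfy $|T_a'|\le a^2$ on $[-1,1]$. Hence, for any constant $C_1>0$, truncating the series at a total degree $O(\Gamma^2)$ gives a polynomial $F_0$ with
\[
|\nabla(F-F_0)|\le e^{-C_1\Gamma}/\sqrt p\quad\text{on }\mathcal I^2 .
\]
Let $\tilde\phi_j=F_0(\alpha_j,\xi_j-\chi)$. By \eqref{eq:lip}, for a large enough universal $C_1$,
\begin{equation}\label{eq:app}
\|(\tilde\phi-\phi)(X)-(\tilde\phi-\phi)(X')\|\le H(f(X),f(X'))/40 .
\end{equation}

\textbf{Step 4: freezing $\chi$.} Let $C_2$ be a large universal constant. We partition $\mathcal P$ into at most $(2t)^{Ck}$ parts. Each part has a representative $X^*$ such that $\|\chi(X)-\chi(X^*)\|\le e^{-C_2\Gamma}\rho$ on that part.

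If $\ell=1$, then $\chi=0$ and one part suffices. Otherwise $\ell\le2p/\Gamma$. The vector $\xi_J(X)/\sqrt p$ involves only the matrices $X^j$ with $j\in J$, so it is a quadratic polynomial in at most $\ell rd\le8k/\Gamma$ variables. By \eqref{eq:lip}, it ranges over a ball of radius $e^{C\Gamma}t\rho$, and it suffices to cover its range at a scale $e^{-C\Gamma}\rho$. By Lemma~\ref{lem:poly}, a maximal packing at this scale has at most $(e^{C\Gamma}t)^{16k/\Gamma}\le(2t)^{Ck}$ points. This gives the partition.

On one part, put $\Psi_j(X)=F_0(\alpha_j(X),\xi_j(X)-\chi(X^*))$. This is a polynomial map of degree at most $C\Gamma^2$ in at most $2k$ variables. The bound on $\nabla F_0$ gives $\|\Psi(X)-\tilde\phi(X)\|\le\rho/80$ if $C_2$ is large enough. By \eqref{eq:low} and \eqref{eq:app}, the points $\Psi(X)$ are $\rho/20$-separated. By \eqref{eq:rad} and \eqref{eq:app}, they form a set of diameter at most $C\Gamma^2t\rho$. Lemma~\ref{lem:poly} bounds the size of the part by $(C\Gamma^4t)^{4k}$, which completes the proof.
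\end{proof}

\begin{lemma}\label{lem:sup}
Let $f$ be the logit link. Fix a design with $s$ distinct entries $\omega$, of multiplicities $n_\omega$. Put
\[
A=2+sp/k,\qquad \eta=A^{-1/2},\qquad u(X)=\big(\sqrt{n_\omega f^j(X_\omega)}\big)_{\omega,j}\in\R^{sp}.
\]
Let $t\ge1$. Consider a set of vectors $u(X)$, $X\in\F(r,\infty)$, with pairwise sup-norm distances greater than $\eta$, and within Euclidean distance $t\sqrt k$ of a point $u^\circ$. This set has at most $(At)^{Ck}$ elements.
\end{lemma}

\begin{proof}
\textbf{Case 1: $s\le k$.} Record the integers $z_{\omega j}=\lfloor|u_{\omega j}-u^\circ_{\omega j}|/t\rfloor$. Their sum is at most $k$, so there are at most $\binom{sp+k}k\le(eA)^k$ possibilities. Given $z$, the coordinate $u_{\omega j}$ lies in a known interval of length $2t(z_{\omega j}+1)$. Thresholds at spacing $\eta$ in these intervals distinguish all our vectors, and there are at most $2t(sp+k)/\eta\le2tA^{3/2}k$ of them.

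Treat the $s$ numbers $c_\omega=\log\sum_le^{X^l_\omega}$ as additional free variables. Each threshold test is then either constant or of the form $X^j_\omega-c_\omega>\text{const}$. This is a quadratic inequality in at most $3k$ variables, and Warren's theorem gives the result.

\textbf{Case 2: $s>k$.} Here $p<A$. Record $z_\omega=\lfloor|u_\omega-u_\omega^\circ|/t\rfloor$, for which there are again at most $(eA)^k$ possibilities, and put $R_\omega=t(z_\omega+1)$. Fix $z$, an entry $\omega$ and two classes $j,l$. Among our vectors with $u_{\omega l}\ge\sqrt{n_\omega/p}$, the ratio $u_{\omega j}/u_{\omega l}$ ranges over an interval of length at most $4pR_\omega/\sqrt{n_\omega}$. Cover this interval by thresholds at spacing $\eta/(2\sqrt{pn_\omega})$, including one beyond each end.

Suppose that $u$ and $u'$ agree on all these ratio tests. For each $\omega$, some $l$ satisfies $u_{\omega l}\ge\sqrt{n_\omega/p}$. For this $l$ we have $|u_\omega/u_{\omega l}-u'_\omega/u'_{\omega l}|\le\eta/(2\sqrt{n_\omega})$, and Lemma~\ref{lem:dist}(iii) gives $|u_\omega-u'_\omega|\le\eta$. Thus the tests distinguish all our vectors.

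There are at most $11p^4\sum_\omega R_\omega/\eta\le11tA^6k$ tests. Each is either constant or of the form $X^j_\omega-X^l_\omega>\text{const}$, a quadratic inequality in at most $2k$ variables. Warren's theorem again gives the result.
\end{proof}

\end{document}
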